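\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\Ze}{\mathrm{Z}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{Poles of open intertwining periods and distinction for inner forms of $\GL(n)$}}
\author{Claude}
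\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $D$ be a central division $F$-algebra of any index. For the Galois pairs $(\GL(m,D\otimes_FE),\GL(m,D))$, an irreducible representation $\pi$ with conjugate dual $\pi^*$ gives a meromorphic family $J_\pi(s)$ of invariant linear forms on $\pi[s]\times\pi^*[-s]$, the open intertwining period. We compute the exact order of every pole of $J_\pi(s)$ when $\pi$ is an irreducible product of ladder representations. This covers all unitary and all generic representations. For a ladder we also find the support of the leading term. The case where this support is the closed orbit is the classification of distinguished ladders, due to Gurevich for $D=F$ and to Matringe for odd index. For generic representations of $\GL(n,E)$, the exact denominator of $J_\pi(s)$ is the Asai $L$-factor.
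\end{abstract}

\section{Introduction}

Intertwining periods were introduced by Jacquet, Lapid and Rogawski \cite{JLR} to express regularized periods of Eisenstein series. Their local versions are meromorphic families of invariant linear forms on induced representations, and their poles carry information on distinction. We compute these poles for the Galois pairs attached to inner forms of $\GL(n)$.

Let $E/F$ be a quadratic extension of $p$-adic fields with Galois involution $\theta$, and let $D$ be a central division $F$-algebra. Write $D\otimes_FE\simeq\mathcal M_\kappa(\mathcal D)$ with $\mathcal D$ a division algebra, so that $\kappa=1$ if the index of $D$ is odd and $\kappa=2$ otherwise. Set $G_n=\GL(n,\mathcal D)$, and $H_n=\GL(n/\kappa,D)$ when $\kappa\mid n$. For $\pi$ an irreducible representation of $G_n$, put $\pi^*=(\pi^\theta)^\vee$. The open intertwining period $J_\pi(s)$ of Blanc and Delorme \cite{BD} is an $H_{2n}$-invariant linear form on $\pi[s]\times\pi^*[-s]$. We denote by $p(\pi)$ the order of its pole at $s=0$ and by $K_\pi$ its leading coefficient. The order at any other point $s_0$ is $p(\pi[s_0])$.

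For odd index, Matringe \cite[Theorem 10.1]{M2} located poles of this family when $\pi$ is essentially square-integrable. From this he derived the main theorem of that paper \cite[Theorem 10.3]{M2}, which classifies the distinguished proper ladders with an even number of segments and extends a result of Gurevich \cite{G}. Matringe, Offen and Yang \cite{MOY2} treated distinguished generic $\pi$ with exponents in $(-\frac12,\frac12)$, for any index. They bounded $p(\pi)$ by the order of an Asai $L$-factor and characterized equality. Chen and Matringe \cite{CM} give upper bounds for general symmetric pairs. When $E$ is replaced by $F\times F$ the period becomes a standard intertwining operator, and there Droschl \cite{D1,D2} has computed the order whenever one factor corresponds to a rigid component of Lusztig's nilpotent variety.

To state our results, call \emph{upper parts} of a ladder the first factors of the constituents of its Jacquet modules. They are obtained by shortening its segments. For two ladders $\pi,\pi'$ there is a largest upper part $\pi\wedge\pi'$ of $\pi$ whose conjugate dual is an upper part of $\pi'$. For a ladder $\sigma$, let $\chi(\sigma)$ be the number of its segments minus the number of juxtaposed pairs. A conjugate self-dual cuspidal line has sign $\e=1$ if it carries a distinguished discrete series and $\e=-1$ if not. The other lines have $\e=0$.

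Our first main result (Theorem \ref{ladder}) is that for a ladder $\pi$, with $\pi\wedge\pi=\La(\sum_h[c_h,b_h])$,
\[p(\pi)=\frac12\chi(\pi\wedge\pi)+\frac\e2\Bigl(\#\{h:\ c_h=-b_h\}-\#\{h:\ c_h=\tfrac12\}\Bigr).\]
The second (Theorem \ref{main}) is that for any irreducible product of ladders,
\[p(\pi_1\times\dots\times\pi_r)=\sum_ip(\pi_i)+\sum_{i<j}\chi(\pi_i\wedge\pi_j).\]
This gives all poles of $J_\pi(s)$, with their orders, for all unitary and all generic $\pi$. The third (Theorem \ref{support}) concerns the Grassmannian on which $\pi\times\pi^*$ is realized, whose $H_{2n}$-orbits $O_k$ are indexed by the length $k$ of $W\cap\theta W$. For a ladder $\pi$, the support of $K_\pi$ is the closure of $O_k$, where $k$ is the degree of the largest upper part of $\pi$ which is conjugate self-dual and satisfies an explicit parity condition. The ladder is distinguished exactly when $k=n$. This case recovers \cite[Theorem 10.3]{M2} and extends it to even index.

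The proofs rest on two arguments. Near each orbit, $J_\pi(s)$ is a zeta integral of coefficients of a Jacquet module of $\pi$, and this reduces ladders to the conjugate self-dual case. For products the Jacquet modules are no longer semisimple. There we compare the product of $J_\pi(s)$ and $J_\pi(-s)$ with $J_\sigma(s)$, where $\sigma$ is the irreducible quotient of $\pi\times\pi^*$. This yields a lower bound for $p(\pi)$. Its distance to the obvious upper bound changes sign with $\e$, and therefore vanishes.

We do not obtain $p(\pi)$ for every irreducible $\pi$. We expect formula (\ref{intrinsic}) below to hold whenever $\pi\times\pi$ is irreducible, but have not proved this (see Remark \ref{open}). For arbitrary irreducible representations of $\GL(n,E)$ we prove upper and lower bounds in terms of Asai $L$-factors (Proposition \ref{asai}).

\section{Notations and preliminaries}

\subsection{Notations}

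By a module we mean a finitely generated right $D\otimes_FE$-module. A module of length $n$ has automorphism group $G_n$. If $\kappa\mid n$ we may take it of the form $V=V_0\otimes_FE$ with $V_0$ a $D$-vector space. Then $\theta$ acts on $V$, and $H_n$ is its centralizer. We set $\nu=|\mathrm{Nrd}|_E$ and $X[s]=\nu^sX$.

All representations below are complex, smooth, and subquotients of products of irreducible cuspidal representations. We write $d_X(x)$ for the multiplicity of $x$ in the cuspidal support of $X$. A representation $X$ of $G_n$ has degree $n$, and defines functorially a representation $X(W)$ of $\Aut(W)$ for each module $W$ of length $n$. The normalized product $(X\times Y)(V)$ is the space of smooth half-densities with values in $X(W)\otimes Y(V/W)$, on the Grassmannian of submodules $W\subset V$ of length $\deg X$.

Let $\overline W$ be $W$ with the action twisted by $\theta$, and put $X^*(W)=X(\overline W)^\vee$. This is an exact contravariant involution, with $(X\times Y)^*=X^*\times Y^*$ and $X[s]^*=X^*[-s]$. From now on \emph{self-dual} means fixed by $*$.

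\subsection{Segments and ladders}

For $\rho$ unitary cuspidal, let $\nu_\rho$ be the positive power of $\nu$ for which $\rho\times\nu_\rho\rho$ is reducible. A \emph{line} is a set $\{\nu_\rho^x\rho,\ x\in x_0+\Z\}$ with $x_0$ real, and we label its points by $x$. It is self-dual when $\rho\simeq\rho^*$ and $2x_0\in\Z$. Segments are written $[a,b]$, with $[b+1,b]$ empty, and $[a,b]^*=[-b,-a]$ on the dual line. We write $\La(\m)$ and $\Ze(\m)$ for the Langlands and Zelevinsky classifications, and $e(\delta)$ for the real exponent of an essentially square-integrable $\delta$. The representation $\La(\m+\m')$ occurs exactly once in $\La(\m)\times\La(\m')$, and exactly once in the product of the two standard modules. We set $\La(\m)^{(k)}=\La(k\m)$. The formula of \cite{KZ} for the Zelevinsky involution is homogeneous, so $\Ze(\m)^{(k)}=\Ze(k\m)$.

A \emph{ladder} is a representation $\pi=\La(\sum_{h=1}^t[a_h,b_h])$ on one line, with $a_1>\dots>a_t$ and $b_1>\dots>b_t$. It is \emph{proper} if its segments are nonempty and $a_h\leq b_{h+1}+1$ for $h<t$. Every ladder is the product of mutually unlinked proper ladders, its \emph{components}. The \emph{upper parts} of $\pi$ are the ladders
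\[\La\Bigl(\sum_h[c_h,b_h]\Bigr),\qquad a_h\leq c_h\leq b_h+1,\quad c_1>\dots>c_t.\]
By \cite{KL}, the Jacquet module of type $(k,n-k)$ of $\pi$ is $\bigoplus_\sigma\sigma\otimes\tau_\sigma$, where $\sigma$ runs over the upper parts of degree $k$ and $\tau_\sigma$ is irreducible. A \emph{multi-ladder} is a product of ladders on distinct lines. Its upper parts are the products of upper parts, and its Jacquet modules have the same description.

\subsection{Products}

A representation $\pi$ is \emph{$\square$-irreducible} if $\pi\times\pi$ is irreducible. We write $\cos$ for the cosocle, and use the following facts.
\begin{itemize}
\item[(P1)] If $\pi$ is $\square$-irreducible and $\tau$ is irreducible, then $\cos(\pi\times\tau)$ is irreducible and isomorphic to the socle of $\tau\times\pi$. Ladders are $\square$-irreducible, and so are irreducible products of $\square$-irreducible representations \cite{KKKO,LM1,LM2}.
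\item[(P2)] Let $Y$ be irreducible, $U\subset X\times Y$ a nonzero subrepresentation, and $g$ a nonzero intertwining map defined on $Y\times X'$. Then $1\times g$ is nonzero on $U\times X'$. The same holds with all products reversed \cite{KKKO}, \cite[Section 2]{LM2}.
\item[(P3)] Let $\pi$ be a ladder and $\tau$ an irreducible representation on the same line. The multisegment of $\cos(\pi\times\tau)$, and the irreducibility of $\pi\times\tau$, are given by rules on multisegments which do not depend on $\rho$ or $\mathcal D$ \cite{LM1}.
\item[(P4)] Suppose that $\D$ precedes none of the $\D_h$. Then $\La(\D)\times\La(\sum\D_h)$ is irreducible if there is an injection $f$, defined on the $h$ such that $\D_h$ precedes $\D$, for which $\D_h$ precedes $\D_{f(h)}$ and the shift of $\D_{f(h)}$ by $-1$ precedes $\D$ \cite{LM1}.
\end{itemize}
The paper \cite{LM1} is written for inner forms. The proofs of the results quoted from \cite{KL} and \cite{LM2} apply to them without change.

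\subsection{Basic results on the pair $(G,H)$}

A representation of $G_n$ is \emph{distinguished} if $\kappa\mid n$ and it has a nonzero $H_n$-invariant linear form. This includes the trivial representation of $G_0$. Let $\eta$ be the quadratic character attached to $E/F$.
\begin{itemize}
\item[(D1)] An irreducible representation has at most one invariant form up to scalars \cite{F}, \cite[Appendix]{Co}.
\item[(D2)] If $\La(\D)$ is distinguished then $\D$ is self-dual. On a self-dual line, the $\La(\D)$ with $\D$ nonempty and self-dual are either all distinguished ($\e=1$) or all non-distinguished ($\e=-1$).
\item[(D3)] If $\La(\D_1)\times\dots\times\La(\D_t)$ is distinguished, each $\D_i$ can be cut, from its end downwards, into possibly empty segments $\D_{i,1},\dots,\D_{i,t}$ with $\D_{j,i}=\D_{i,j}^*$.
\end{itemize}
To see (D2), recall that the Jacquet--Langlands correspondence preserves distinction of discrete series \cite[Theorem 1]{BP}, and that for $D=F$ the representation $\St_k(\rho)$ is distinguished if and only if $\rho$ is $\eta^{k-1}$-distinguished \cite[Corollary 4.2]{M1}. This condition, and the divisibility of the degree by $\kappa$, only depend on the parity of the length of $\D$. Self-duality comes from \cite{F}. Fact (D3) is the geometric lemma of \cite{O} together with (D2).

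Given invariant forms $\mu_1,\mu_2$ on $X_1,X_2$, we write $\mu_1\cdot\mu_2$ for the closed period on $X_1\times X_2$. It integrates $(\mu_1\otimes\mu_2)(f(U))$ over the compact set of $\theta$-stable $U$. This product is associative, and nonzero if both factors are. Conversely, an invariant form supported on this closed orbit gives a form on $X_1\otimes X_2$ which is invariant in each factor \cite{O}.

\section{Standard intertwining operators}

For a family $\Phi(s)$ of scalars or of linear maps, we write $\pol\Phi=c$ if $s^c\Phi(s)$ is holomorphic and nonzero at $0$. We write $\Phi\sim\Phi'$ if the two families differ by a scalar function which is holomorphic and nonzero at $0$.

Let $M_{X,Y}(s):X[s]\times Y[-s]\to Y[-s]\times X[s]$ be the standard intertwining operator. Its value at $W'$ is the integral over the complements $W$ of $W'$. It is functorial in $X$ and $Y$, factorizes when $X$ or $Y$ is a product, and $M_{X,Y}^*=M_{Y^*,X^*}$ \cite[IV]{W}. Put $\Lambda(X,Y)=\pol M_{X,Y}$ and let $R_{X,Y}$ be the leading coefficient. Thus $\Lambda(X,Y)=\Lambda(Y^*,X^*)$. By (P2),
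\begin{equation}\label{add}
\Lambda(X_1\times X_2,Y)=\Lambda(X_1,Y)+\Lambda(X_2,Y)\quad\text{for $Y$ irreducible},
\end{equation}
and likewise in the other variable. Summing over the points of all lines, define
\[B(X,Y)=-\frac12\sum_x\bigl(d_X(x)-d_X(x-1)\bigr)\bigl(d_Y(x)-d_Y(x-1)\bigr),\qquad\chi(X)=-B(X,X).\]
For a ladder, $\chi$ is the number of $a_h$ which are not of the form $b_{h'}+1$. This agrees with the introduction.

For irreducible cuspidal $x,y$, the operator $M_{x,y}$ has a simple pole at $0$ if $x\simeq y$ and is holomorphic there otherwise. The scalar $M_{y,x}(-s)M_{x,y}(s)$ has a double pole if $x\simeq y$, a simple zero if $x,y$ are adjacent on a line, and neither otherwise \cite{Ol}. Hence $\Lambda(X,Y)=0$ if the cuspidal supports are disjoint, and in general
\begin{equation}\label{MM}
M_{Y,X}(-s)M_{X,Y}(s)\sim s^{2B(X,Y)}.
\end{equation}
Set $\lambda=\Lambda+B$. If $X\times Y$ is irreducible, the leading coefficients are isomorphisms, so $\lambda(X,Y)+\lambda(Y,X)=0$. In particular $\lambda(\pi,\pi)=0$ for $\square$-irreducible $\pi$, and $R_{\pi,\pi}$ is then a scalar.

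Let $\delta,\delta'$ be essentially square-integrable. Then $\Lambda(\delta,\delta')=0$ if $e(\delta)\geq e(\delta')$ and $\delta\not\simeq\delta'$ \cite[IV]{W}. As $\delta\times\delta'$ is irreducible when the exponents agree, we get
\begin{equation}\label{lam}
\lambda(\delta,\delta')=B(\delta,\delta')\ \text{ if }e(\delta)>e(\delta'),\qquad\lambda(\delta,\delta')=0\ \text{ if }e(\delta)=e(\delta').
\end{equation}
For a standard module $\delta_1\times\dots\times\delta_r$ and $w\in\mathfrak S_r$, let $R(w)$ be the composite of the maps $R_{\delta_i,\delta_j}$ along a reduced decomposition of $w$. Up to a nonzero scalar it does not depend on the decomposition. Indeed it is the value at the origin of the operator in $r$ variables, multiplied by $(s_i-s_j)^{\Lambda(\delta_i,\delta_j)}$ for each inversion $(i,j)$. For the longest element $w_0$, the map $R(w_0)$ is nonzero and spans $\Hom(\delta_1\times\dots\times\delta_r,\delta_r\times\dots\times\delta_1)$. Hence every $R(w)$ is nonzero.

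\section{Intertwining periods}

\subsection{Open periods of products}

Let $X$ have degree $n$ and let $V=V_0\otimes_FE$ have length $2n$. The $H_{2n}$-orbits of submodules of length $n$ are
\[O_k=\{W:\ W\cap\theta W\text{ has length }k\},\qquad0\leq k\leq n,\quad\kappa\mid k,\]
and $\overline{O_k}=\bigcup_{j\geq k}O_j$. The open orbit $O_0$ has an invariant measure, whose square root turns half-densities into densities. For $W\in O_0$, $\theta$ induces an isomorphism $\overline W\simeq V/W$, hence a pairing $\langle\ \rangle$ on $X[s](W)\otimes X^*[-s](V/W)$. The open period is
\[J_X(s)f=\int_{O_0}\langle f(W)\rangle,\qquad f\in X[s]\times X^*[-s].\]
It converges for $\mathrm{Re}(s)$ large and continues meromorphically \cite{BD,La}. Put $p(X)=\pol J_X$ and let $K_X$ be the leading coefficient. Sections supported in $O_0$ show that $p(X)\geq0$. For an intertwining map $g:X\to X'$ we have
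\begin{equation}\label{adj}
J_{X'}\circ(g\times1)=J_X\circ(1\times g^*).
\end{equation}

The next identity is a case of the functional equations of \cite[Section 8]{M2} and \cite{MOY1}. We recall its proof.

\begin{prop}\label{fact}
One has $J_{X\times Y}\sim(J_X\cdot J_Y)\circ(1\times M_{Y,X^*}\times1)$. In particular
\[p(X\times Y)\leq p(X)+p(Y)+\Lambda(X,Y^*).\]
\end{prop}
\begin{proof}
Sections of $X\times Y\times X^*\times Y^*$ live on flags $V_1\subset V_2\subset V_3$. The left side integrates over the flags with $V_2\cap\theta V_2=0$ and $V_3=V_2+\theta V_1$. The right side integrates over the $\theta$-stable $U$, the $V_1$ with $U=V_1\oplus\theta V_1$, the $V_3$ with $V_3\cap\theta V_3=U$, and the complements $V_2/V_1$ of $U/V_1$ in $V_3/V_1$. This is the same $H$-orbit, with the same integrand. The integral over it converges absolutely for $\mathrm{Re}(s)$ large \cite{MOY1}, so Fubini's theorem applies.
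\end{proof}

\begin{LM}\label{cell}
Let $\mu$ be a nonzero invariant form on $Y$, and $X'$ a nonzero subrepresentation of $X^*$. Let $M$ be the standard operator from $Y\times X^*[-s]$ to $X^*[-s]\times Y$. Then $(J_X(s)\cdot\mu)\circ(1\times M)$ takes the constant value $1$ on some holomorphic section of $X[s]\times Y\times X'[-s]$.
\end{LM}
\begin{proof}
For $\mathrm{Re}(s)$ large this form integrates over the $\theta$-stable $U$, the $V_1$ with $U=V_1\oplus\theta V_1$, and the complements $V_2/V_1$ of $U/V_1$ in $V/V_1$. The flags $V_1\subset V_2$ so obtained are those with $V=V_2\oplus\theta V_1$, and they form an open $H$-orbit. Fix one of them, and vectors $v\in X$, $y\in Y$, $v'\in X'$ with $\langle v,v'\rangle\mu(y)\neq0$. Take the section with value $v\otimes y\otimes v'$ at this flag, invariant under a small compact open subgroup $H'$ of $H$, and supported on the $H'$-orbit of the flag. All the integrals then have compact support, and the result is a nonzero constant.
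\end{proof}

\subsection{The functional equation}

We only need the order of the proportionality factor, which is expressed by Asai gamma factors in \cite[Theorem 9.2]{M2} for discrete series and odd index. Summing over the self-dual lines with half-integral labels, put
\[A(X)=\sum\frac\e2\bigl(d_X(-\tfrac12)-d_X(\tfrac12)\bigr).\]

\begin{prop}\label{FE}
One has $J_{X^*}(-s)\circ M_{X,X^*}(s)\sim s^{B(X,X^*)-A(X)}J_X(s)$.
\end{prop}
\begin{proof}
By (\ref{adj}) the identity passes to subrepresentations and to quotients. It also passes from $X$ and $Y$ to $X\times Y$. Indeed
\[M_{X\times Y,X^*\times Y^*}\sim(1\times M_{X,Y^*}\times1)\circ(M_{X,X^*}\times M_{Y,Y^*})\circ(1\times M_{Y,X^*}\times1).\]
By Proposition \ref{fact} and (\ref{MM}), the factor for $X\times Y$ is then the product of those for $X$ and $Y$ with $s^{2B(X,Y^*)}$, as required.

So let $X=x$ be irreducible cuspidal. By (D1) the left side is $\alpha_x(s)J_x(s)$ for a meromorphic $\alpha_x$. If $x\simeq x^*$, then $M_{x,x^*}$ has a simple pole with invertible residue, so $\alpha_x\sim s^{-1}$. Otherwise $x$ is not distinguished, and only the open orbit contributes to the geometric lemma. Thus $p(x)=0$ and $J_x(0)$ spans the invariant forms on $x\times x^*$, and similarly for $x^*$. If $x\times x^*$ is irreducible this gives $\alpha_x\sim1$.

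In the remaining case we may assume that $x$ and $x^*$ have labels $\frac12$ and $-\frac12$ on a self-dual line. Both $\alpha_x$ and $\alpha_{x^*}$ are holomorphic at $0$, and $\alpha_x(s)\alpha_{x^*}(-s)\sim s$ by (\ref{MM}). The cokernel of $M_{x,x^*}(0)$ is $\La([-\frac12,\frac12])$, so $\alpha_x(0)=0$ exactly when $\e=1$. Hence $\alpha_x\sim s^{(1+\e)/2}$ and $\alpha_{x^*}\sim s^{(1-\e)/2}$.
\end{proof}

\subsection{The period near an orbit}

For $\sigma$ irreducible of degree $j$ divisible by $\kappa$, $c$ a matrix coefficient of $\sigma$, and $\Phi\in\mathcal C_c^\infty(\mathcal M_{j/\kappa}(D))$, set
\[Z(s,c,\Phi)=\int_{H_j}\Phi(y)c(y)\nu(y)^s\,d^\times y.\]
The use of such integrals for standard intertwining operators goes back to \cite{Ol}. Let $p_k(\pi)$ be the order of the pole of $J_\pi$ on the sections supported in the open set $\bigcup_{j\leq k}O_j$.

\begin{prop}\label{local}
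\begin{enumerate}
\item Let $\pi$ be irreducible of degree $n>0$ divisible by $\kappa$. The integrals $Z(s,c,\Phi)$ of $\pi$ continue meromorphically, and the largest order of their poles at $0$ is $p(\pi)$. Moreover $p(\pi)\leq p_{n-\kappa}(\pi)+1$.
\item If $\pi$ is a multi-ladder, then $p_k(\pi)$ is the maximum of $p(\sigma)$ over the upper parts $\sigma$ whose degree is at most $k$ and divisible by $\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $W\in O_j$ and $U=W\cap\theta W$. Choose decompositions $W=U\oplus W'$ and $V=U\oplus W'\oplus\theta W'\oplus U'$ with $U'$ stable under $\theta$. Identify $U'$ with $U$ compatibly with $\theta$, and view $y\in\mathcal M_{j/\kappa}(D)$ as a map $U\to U'$, extended by zero. Fix $\iota\in E^\times$ with $\theta(\iota)=-\iota$ and put $u_y=1+\iota y$.

The tangent space to $O_j$ in $\Hom(W,V/W)$ consists of the maps whose component $U\to U'$ commutes with $\theta$. So if $x\mapsto h_x$ is a local analytic section of $H\to O_j$, then $(x,y)\mapsto h_xu_yW$ is a chart around $W$. We trivialize the inducing bundle by $h_xu_y$. The pairing and the measure are $H$-invariant, so the integration in $x$ only contributes a constant.

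Since $\theta u_y=u_{-y}\theta$, the map $\overline W\to V/W$ attached to the point $u_yW$ is $u_{-2y}\theta$. It equals $\theta$ on $W'$ and $-2\iota y\theta$ on $U$. Up to a fixed isomorphism it is therefore $m_y=\mathrm{diag}(y,1)$, and $u_yW\in O_0$ exactly when $y\in H_j$.

Let $|y|$ be the modulus of $y$ acting on $\mathcal D^j$. A Haar measure on $\Hom(W,\overline W)$ is invariant under $\Aut(W)$, and composition with $m_y$ has modulus $|y|^n$. So the invariant measure on $O_0$ is proportional to $|y|^{-n}dx\,dy$ near $W$. We also have $dy=|y|^{j/2}d^\times y$ and $\delta_P(m_y)=|y|^{n-j}$, where $P$ is the stabilizer of $U$ in $\Aut(W)$. Hence the values of $J_\pi(s)$ on holomorphic sections supported near $W$ are the combinations, with holomorphic coefficients, of the integrals
\begin{equation}\label{slice}
\int_{H_j}\Phi(y)\,\delta_P(m_y)^{-1/2}\langle\pi(m_y)v,v'\rangle\,\nu(y)^s\,d^\times y,
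\end{equation}
with $v\in\pi$, $v'\in\pi^\vee$, and $\Phi$ supported near $0$.

Let $\varpi$ be a uniformizer of $F$. Replacing $\Phi$ by $\Phi(\varpi^{-1}\,\cdot)$ multiplies $Z(s,c,\Phi)$ by $\omega(\varpi)\nu(\varpi)^s$, where $\omega$ is the central character. So the support of $\Phi$ may be taken as small as we like.

For $j=n$ the integrals (\ref{slice}) are the $Z(s,c,\Phi)$. The support of $K_\pi$ is closed, nonempty and $H$-stable, so it contains $O_n$. This proves the first assertion. Moreover $(1-\omega(\varpi)\nu(\varpi)^s)Z(s,c,\Phi)$ is the integral of a test function vanishing at $0$, so its pole has order at most $p_{n-\kappa}(\pi)$. This completes (1).

Now let $\pi$ be a multi-ladder. For fixed $v,v'$ and $y$ close enough to $0$, the function $\delta_P(m_y)^{-1/2}\langle\pi(m_y)v,v'\rangle$ equals the corresponding coefficient of the Jacquet module $\bigoplus\sigma\otimes\tau_\sigma$. This is \cite[Theorem 4.3.3]{Ca}, combined with the Cartan decomposition of $y$. Every coefficient of every upper part $\sigma$ of degree $j$ is obtained in this way. By (1) we get $p_k(\pi)\geq p(\sigma)$ for $j\leq k$. Conversely, a section supported in $\bigcup_{j\leq k}O_j$ is a finite sum of sections supported in neighbourhoods where this description applies, which gives the opposite inequality.
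\end{proof}

\begin{cor}\label{crit}
Let $\pi$ be a multi-ladder.
\begin{enumerate}
\item Every upper part $\sigma$ satisfies $p(\sigma)\leq p(\pi)$. Among the upper parts with $p(\sigma)=p(\pi)$ and degree divisible by $\kappa$, take one of minimal degree $k$. It is distinguished, and $K_\pi$ has support $\overline{O_k}$.
\item If $\pi$ is distinguished, then it is self-dual.
\item $\pi$ is distinguished if and only if $p(\sigma)<p(\pi)$ for all upper parts $\sigma\neq\pi$.
\item If $\delta$ is essentially square-integrable and $e(\delta)\geq0$, then $p(\delta)$ is $1$ if $\delta$ is distinguished and $0$ otherwise.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Upper parts of upper parts are upper parts, so the inequality and the support follow from Proposition \ref{local}. If $k>0$, minimality gives $p_{k-\kappa}(\sigma)<p(\sigma)$. Thus $K_\sigma$ is supported on the closed orbit, and $\sigma$ is distinguished.

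(2) We follow the argument of \cite{G}. Apply (D3) to the standard module of $\pi$. Let $\D_i$ be the first segment on some line and $\D_j$ the last one on the dual line. The cuspidal support is self-dual, so the end of $\D_i$ is dual to the beginning of $\D_j$. Each of these points lies in only one segment, so they belong to $\D_{i,j}$ and $\D_{j,i}$ respectively. But no piece of $\D_i$ comes after $\D_{i,j}$, and no piece of $\D_j$ comes before $\D_{j,i}$. Hence $\D_i=\D_{i,j}$ and $\D_j=\D_{j,i}=\D_i^*$. Remove these segments and repeat.

(3) The condition is sufficient by (1). If $\mu\neq0$ is an invariant form on $\pi$, then $\pi\times\pi^*\simeq\pi\times\pi$ is irreducible, so $K_\pi$ is a multiple of $\mu\cdot\mu$ by (D1). It is thus supported on $O_n$, and Proposition \ref{local} gives the condition.

(4) The upper parts of $\delta$ of positive degree, other than $\delta$, have positive exponent and are not distinguished. The claim follows from (1), (3) and the inequality in Proposition \ref{local}(1).
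\end{proof}

\section{A lower bound for the order of the pole}

For a nonempty segment $[a,b]$ on a line of sign $\e$, put
\[u([a,b])=\begin{cases}\e&\text{if }a=-b,\\-\e/2&\text{if }a=\frac12\text{ or }b=-\frac12,\\0&\text{otherwise.}\end{cases}\]
Let $u(\La(\m))$ be the sum of the $u(\D)$ for $\D$ in $\m$. Note that $u(\pi^*)=u(\pi)$. We also set
\[T(X)=2p(X)-\Lambda(X,X^*)+A(X).\]
If $\delta$ is essentially square-integrable, Corollary \ref{crit}(4) gives
\begin{equation}\label{Tu}
T(\delta)=u(\delta)\quad\text{when }e(\delta)\geq0.
\end{equation}
Indeed, for self-dual $\delta$ we have $\Lambda(\delta,\delta^*)=1$ and $A(\delta)=0$. Otherwise $p(\delta)=\Lambda(\delta,\delta^*)=0$ and $A(\delta)=u(\delta)$.

\subsection{Normalized periods}

In this section $s$ is small and positive, and $X_\pm=X[\pm s]$. Let $M^\circ:X_\pm\times Y_\mp\to Y_\mp\times X_\pm$ be the standard operator multiplied by $s^{-B(X,Y)}$, and put
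\[J^\circ_{X,\pm}=s^{-(B(X,X^*)+A(X))/2}J_X(\pm s).\]
Then
\begin{equation}\label{orders}
\pol M^\circ=\lambda(X,Y),\qquad2\pol J^\circ_{X,\pm}=\lambda(X,X^*)+T(X).
\end{equation}
Equation (\ref{MM}) and Propositions \ref{FE} and \ref{fact} become
\begin{equation}\label{norm}
M^\circ M^\circ\sim1,\qquad J^\circ_{X^*,-}\circ M^\circ\sim J^\circ_{X,+},\qquad J^\circ_{X\times Y,+}\sim(J^\circ_{X,+}\cdot J^\circ_{Y,+})\circ(1\times M^\circ\times1).
\end{equation}

A \emph{word} $\w$ is a product of factors $X_+$ and $X_-$, which we call letters. Let $\w^+$ and $\w^-$ be the products, in their order, of the $X$ with sign $+$ and with sign $-$. Let $\Sigma_\w:\w\to(\w^+)_+\times(\w^-)_-$ be the product of the $M^\circ$ which move the negative letters to the right. For an intertwining map $\beta:\w^-\to(\w^+)^*$, put
\[J(\w,\beta)=J^\circ_{\w^+,+}\circ(1\times\beta)\circ\Sigma_\w.\]

\begin{LM}\label{words}
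\begin{enumerate}
\item If $M^\circ:\w'\to\w$ exchanges two adjacent letters of opposite signs, then $J(\w,\beta)\circ M^\circ\sim J(\w',\beta)$.
\item Let $g:\w'\to\w$ be induced by a nonzero intertwining map on consecutive letters of one sign. Then $J(\w,\beta)\circ g\sim J(\w',\beta g)$ if the sign is $-$, and $J(\w,\beta)\circ g\sim J(\w',g^*\beta)$ if it is $+$.
\item For any signs, $J^\circ_{X_1,\pm}\cdots J^\circ_{X_r,\pm}\sim J(\w,\mathrm{id})$, where $\w$ is the word on which this closed product is defined.
\end{enumerate}
\end{LM}
\begin{proof}
Part (1) follows from $M^\circ M^\circ\sim1$, and (2) from (\ref{adj}) and the functoriality of $M$. For (3), the second relation in (\ref{norm}) and part (1) reduce us to the case where all signs are $+$. That case is the third relation, iterated.
\end{proof}

\subsection{Restriction to a standard module}

\begin{prop}\label{standard}
Let $\sigma=\La(\n)$ have standard module $\delta_1\times\dots\times\delta_r$. There is a word $\w$, equal at $s=0$ to the standard module of $\La(\n+\n^*)$, and a holomorphic family of intertwining maps $\psi:\w\to\sigma_+\times\sigma^*_-$ with $\psi(0)\neq0$, such that
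\[\pol(J^\circ_{\sigma,+}\circ\psi)=\frac12u(\sigma)+\frac12\sum_{i,j}\sgn\bigl(e(\delta_i)+e(\delta_j)\bigr)B(\delta_i,\delta_j^*).\]
If $\sigma$ is self-dual, the double sum vanishes.
\end{prop}
\begin{proof}
Take the letters $(\delta_j)_+$ with $e(\delta_j)\geq0$, by increasing $j$, and the letters $(\delta_j^*)_-$ with $e(\delta_j)<0$, by decreasing $j$. Merge these lists into $\xi_1,\dots,\xi_r$ with nonincreasing exponents. Writing $(X_\pm)^*=X^*_\mp$, set
\[\w=\xi_1\times\dots\times\xi_r\times\xi_r^*\times\dots\times\xi_1^*.\]
Then $\w^+=\delta_1\times\dots\times\delta_r$ and $\w^-=\delta_r^*\times\dots\times\delta_1^*$. Let $q_+$ and $q_-$ be their projections onto $\sigma$ and $\sigma^*$.

Let $S_+$ be the sum of the $\lambda(x,y)$ over the pairs of letters of $\w$ with $x$ before $y$, $x$ positive and $y$ negative. Define $S_-$ in the same way with the signs reversed. The family
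\[\psi=s^{S_-}(q_+\times q_-)\circ\Sigma_\w\]
is holomorphic, and $\psi(0)$ is a nonzero multiple of $(q_+\times q_-)\circ R(w)$ for some $w$. The image of $R(w)$ has $\La(\n+\n^*)$ as a quotient, whereas the kernel of $q_+\times q_-$ has no such subquotient. So $\psi(0)\neq0$. By (\ref{adj}),
\begin{equation}\label{psi}
J^\circ_{\sigma,+}\circ\psi=s^{S_-}J(\w,q_+^*q_-)\sim s^{S_-}J(\w,R(w_0)).
\end{equation}

Now move $\xi_1^*,\xi_2^*,\dots$ to the left in turn, until we reach $\xi_1\times\xi_1^*\times\dots\times\xi_r\times\xi_r^*$. Use $M^\circ$ to exchange letters of opposite signs and $R$ for letters of the same sign. Let $\Theta$ be the composite of these maps with the closed product of the $r$ forms $J^\circ$.

For $i<j$ the letter $\xi_i^*$ crosses $\xi_j^*$ and $\xi_j$, and exactly one of these has the same sign as $\xi_i^*$. Call the other one $x_{ij}$. Lemma \ref{words} gives $\Theta\sim J(\w,\beta)$, where $\beta$ is a composite of maps $R$ which exchanges each pair of factors of $\w^-$ exactly once. Thus $\Theta\sim J(\w,R(w_0))$.

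We claim that the composite $N$ of the leading coefficients of the factors of $\Theta$ is nonzero. At $s=0$, let $\xi_1,\dots,\xi_k$ be the letters of positive exponent, $X$ their product, and $Y$ the product of the letters of exponent $0$. Changing the reduced decomposition and using Proposition \ref{fact}, we find
\[N\sim(J_X(0)\cdot\mu)\circ(1\times M_{Y,X^*}(0))\circ(1\times1\times R').\]
Here $J_X$ and $M_{Y,X^*}$ are holomorphic at $0$, and $R':\xi_k^*\times\dots\times\xi_1^*\to X^*$ is the map attached to the longest element. The form $\mu$ is $K_{\xi_{k+1}}\cdots K_{\xi_r}$ composed with an isomorphism. Both $R'$ and $\mu$ are nonzero, so Lemma \ref{cell} proves the claim.

By (\ref{Tu}) and (\ref{orders}) we obtain
\[\pol\Theta=\frac12\sum_i\bigl(u(\xi_i)+\lambda(\xi_i,\xi_i^*)\bigr)+\sum_{i<j}\lambda(x_{ij},\xi_i^*).\]
The pairs of letters of opposite signs in $\w$ are the $(\xi_i,\xi_i^*)$, the $(x_{ij},\xi_i^*)$ and the $(\xi_i,x_{ij}^*)$, and the last two have the same $\lambda$. So $\pol\Theta=\frac12(u(\sigma)+S_++S_-)$. By (\ref{psi}) the required order is $\frac12(u(\sigma)+S_+-S_-)$, and $S_+-S_-$ is the stated double sum by (\ref{lam}). If $\sigma$ is self-dual, that sum equals $\sum_{i,j}\sgn(e(\delta_i)-e(\delta_j))B(\delta_i,\delta_j)$, which is $0$ because $B$ is symmetric.
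\end{proof}

\begin{cor}\label{selfdual}
If $\sigma$ is self-dual and $\square$-irreducible, then $2p(\sigma)=\chi(\sigma)+u(\sigma)$.
\end{cor}
\begin{proof}
The map $\psi(0)$ is surjective, so $\pol J^\circ_{\sigma,+}=u(\sigma)/2$. Moreover $B(\sigma,\sigma^*)=-\chi(\sigma)$ and $A(\sigma)=0$.
\end{proof}

\subsection{Doubling}

The next lemma is proved by following the recursive computation of socles in \cite{LM1}.

\begin{LM}\label{hom}
If $\pi$ is an irreducible product of ladders and $\tau$ is irreducible, then
\[\cos(\pi^{(2)}\times\tau^{(2)})=\cos(\pi\times\tau)^{(2)}.\]
\end{LM}
\begin{proof}
Note that $\pi^{(2)}=\pi\times\pi$ is $\square$-irreducible. If $\pi=\pi_1\times\pi_2$, then $\cos(\pi\times\tau)=\cos(\pi_1\times\cos(\pi_2\times\tau))$ by (P1). So we may assume that $\pi=\La(\sum[a_h,b_h])$ is a ladder, and that $\tau$ lies on its line. Order the segments by their ends, and by their beginnings when the ends agree. For a segment $\D$ and $l\geq1$ we have two rules.
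\begin{itemize}
\item[(a)] Let $X$ be a subquotient of a product of $\La(\D')$ with $\D'<\D$, and suppose $\cos X=\La(\m)$. Then every irreducible quotient of $\La(l\D)\times X$ is $\La(\m+l\D)$.
\item[(b)] Let $X$ be a subquotient of a product of $\Ze(\D')$ with $\D'<\D$, and suppose $\cos X=\Ze(\m)$. Then every irreducible quotient of $X\times\Ze(l\D)$ is $\Ze(\m+l\D)$.
\end{itemize}
For (a), consider the direct summand of the Jacquet module of $\La(l\D)\times X$ whose second factor has cuspidal support $l\D$. A segment contributes an initial piece to the second factor, and no initial piece of a $\D'<\D$ lies in $\D$ and contains its end. So this summand is the subspace $X\otimes\La(l\D)$ given by the open cell. By second adjointness it has nonzero image in the Jacquet module of any irreducible quotient $\omega$. That Jacquet module therefore maps onto $\La(\m)\otimes\La(l\D)$. Thus $\omega$ embeds in $\La(\m)\times\La(l\D)$, whose socle is $\La(\m+l\D)$. The proof of (b) is symmetric.

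Put $\omega_k=\cos(\pi^{(k)}\times\tau^{(k)})$ for $k=1,2$. We show that $\omega_2=\omega_1^{(2)}$ by induction on $\deg\pi+\deg\tau$. We may assume that both degrees are positive.

Suppose that the support of $\tau$ contains a point larger than $b_1$. Write $\tau=\Ze(\m+j\D)$ with all segments of $\m$ smaller than $\D$. Then $\omega_k$ is a quotient of $\pi^{(k)}\times\Ze(k\m)\times\Ze(kj\D)$. By (b), its Zelevinsky multisegment is $kj\D$ plus that of $\cos(\pi^{(k)}\times\Ze(\m)^{(k)})$, and the induction hypothesis applies.

Otherwise let $\D$ be the largest segment in the Langlands multisegments of $\pi$ and $\tau$. Then $\D=[a,b_1]$ with $a\geq a_1$. By (P4) with $f(h)=h-1$, the product $\La(\D)\times\pi$ is irreducible, so its factors commute. Let $\pi',\tau'$ be obtained by deleting all copies of $\D$, say $j$ in total. Then $\omega_k$ is a quotient of $\La(kj\D)\times\pi'^{(k)}\times\tau'^{(k)}$. We conclude by (a) and the induction hypothesis.
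\end{proof}

\begin{prop}\label{lower}
Let $\pi$ be an irreducible product of ladders and $\sigma=\cos(\pi\times\pi^*)$. Then $T(\pi)\geq u(\sigma)/2$.
\end{prop}
\begin{proof}
Let $q:\pi\times\pi^*\to\sigma$ be the projection. Then $q^*$ embeds $\sigma^*$ in $\pi^*\times\pi$, so $\sigma^*\simeq\sigma$ by (P1), and we identify them. The closed product $J^\circ_{\pi,+}\cdot J^\circ_{\pi,-}$ is defined on $\pi_+\times\pi^*_-\times\pi_-\times\pi^*_+$. Pull it back by $1\times q^*q\times1$ to the word
\[\mathbf v=\pi_+\times\pi_-\times\pi^*_-\times\pi^*_+.\]
By Lemma \ref{words} and (\ref{adj}), the result is, up to $\sim$,
\[J(\mathbf v,q^*q)=s^{-\lambda(\pi,\pi^*)}J^\circ_{\sigma,+}\circ\varphi,\qquad\text{where }\ \varphi=s^{\lambda(\pi,\pi^*)}(q\times q)\circ\Sigma_{\mathbf v}.\]
By (\ref{orders}) the closed product has a pole of order $\lambda(\pi,\pi^*)+T(\pi)$. Hence
\begin{equation}\label{Tphi}
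T(\pi)\geq\pol(J^\circ_{\sigma,+}\circ\varphi).
\end{equation}

Since $\lambda(\pi^*,\pi^*)=0$ and $R_{\pi^*,\pi^*}$ is a scalar, $\varphi$ is holomorphic and $\varphi(0)\sim(q\times q)\circ(1\times R_{\pi,\pi^*}\times1)$. We check that this map is nonzero. Taking leading terms in $(1\times q)\circ M_{\pi\times\pi^*,\pi^*}=M_{\sigma,\pi^*}\circ(q\times1)$ gives
\[(1\times q)\circ(R_{\pi,\pi^*}\times1)=R'\circ(q\times1)\]
for some $R':\sigma\times\pi^*\to\pi^*\times\sigma$. The left side is nonzero by (P2), so $R'\neq0$. Then $\varphi(0)\sim(q\times1)\circ(1\times R')\circ(1\times q\times1)$ is nonzero by (P2) again.

By Lemma \ref{hom}, the source $\pi^{(2)}\times(\pi^*)^{(2)}$ of $\varphi(0)$ has cosocle $\sigma^{(2)}$. This representation occurs only once in $\sigma\times\sigma$, so it does not occur in the cokernel of $\varphi(0)$.

Let $\mathcal I$ be the space of germs at $0$ of holomorphic sections of $\sigma_+\times\sigma_-$, and $Q=\mathcal I/\im\varphi$. Each $s^jQ/s^{j+1}Q$ is a quotient of the cokernel of $\varphi(0)$. So it receives no nonzero map from the standard module of $\sigma^{(2)}$. Take $\psi$ as in Proposition \ref{standard}. By induction on $j$ we get $\im\psi\subset\im\varphi+s^j\mathcal I$ for all $j$. Taking $j$ large,
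\[\pol(J^\circ_{\sigma,+}\circ\varphi)\geq\pol(J^\circ_{\sigma,+}\circ\psi)=u(\sigma)/2.\]
Together with (\ref{Tphi}) this proves the proposition.
\end{proof}

\section{Computation of the orders of the poles}

\subsection{Ladder representations}

\begin{LM}\label{wedge}
Let $\pi,\pi'$ be ladders, and consider the upper parts $\sigma$ of $\pi$ such that $\sigma^*$ is an upper part of $\pi'$. One of them, denoted by $\pi\wedge\pi'$, has all the others as upper parts. Two proper ones either have disjoint supports, or one is an upper part of the other.
\end{LM}
\begin{proof}
We may assume that the two lines are dual. Let $b_h$ and $b'_h$ be the ends of the segments of $\pi$ and $\pi'$. A component of an upper part of $\pi$ uses consecutive indices $i\leq h\leq j$, and satisfies $c_j>b_{j+1}+1$ if $b_{j+1}$ exists. It is itself an upper part. Conversely, proper upper parts using disjoint sets of indices have disjoint supports, and their product is an upper part.

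Call \emph{block} a proper $\sigma$ as in the statement. Its dual also uses consecutive indices, so $\sigma=\La(\sum_{h=i}^j[-b'_{m-h},b_h])$ for some integer $m$. The conditions above read
\[b_{h+1}+b'_{m-h}\geq-1\ \text{ for }i\leq h<j,\qquad b_{h+1}+b'_{m-h}<-1\ \text{ for }h=i-1,\ j,\]
the latter whenever both ends exist.

Let $(m,i,j)$ and $(m',i',j')$ be blocks whose supports meet, with $m'\leq m$. They share an index. If $j'<j$ take $h=j'$, and if $i'>i$ take $h=i'-1$. In either case $i\leq h<j$, so $b_{h+1}+b'_{m'-h}\geq b_{h+1}+b'_{m-h}\geq-1$, a contradiction. Thus $[i,j]\subset[i',j']$, and the first block is an upper part of the second.

The maximal blocks therefore have disjoint supports, and so do their duals. Their product is $\pi\wedge\pi'$.
\end{proof}

In particular $\pi\wedge\pi$ is the largest self-dual upper part of $\pi$. For a self-dual ladder $\sigma=\La(\sum[c_h,b_h])$ we have
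\begin{equation}\label{uladder}
u(\sigma)=\e\bigl(\#\{h:\ c_h=-b_h\}-\#\{h:\ c_h=\tfrac12\}\bigr).
\end{equation}
Empty segments may be included here, since they contribute $0$.

\begin{thm}\label{ladder}
For ladders $\pi$ and $\pi'$,
\[2p(\pi)=\chi(\pi\wedge\pi)+u(\pi\wedge\pi),\qquad\Lambda(\pi,\pi'^*)=\chi(\pi\wedge\pi').\]
\end{thm}
\begin{proof}
Let $X$ be a multi-ladder. By Lemma \ref{wedge}, applied to each line and its dual, $X$ has a largest self-dual upper part $X^\natural$. By Corollary \ref{crit}, $p(X)=p(\sigma)$ for some self-dual upper part $\sigma$, and $p(\sigma)\leq p(X^\natural)\leq p(X)$. So Corollary \ref{selfdual} gives
\[2p(X)=\chi(X^\natural)+u(X^\natural).\]
The case $X=\pi$ is the first formula.

Both sides of the second vanish unless the lines are dual. If they are, choose a real $v$ such that $\pi[v]$ and $\pi'[-v]$ lie on distinct lines, and set $X=\pi[v]\times\pi'[-v]$. These lines are not self-dual, so the formula above gives $p(X)=\chi(\pi\wedge\pi')$ and $p(\pi[v])=p(\pi'[-v])=0$. Hence $p(X)\leq\Lambda(\pi,\pi'^*)$ by Proposition \ref{fact}. Proposition \ref{lower} and (\ref{add}) give $2p(X)\geq\Lambda(X,X^*)=2\Lambda(\pi,\pi'^*)$.
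\end{proof}

\begin{rem}
The order $\Lambda(\pi,\pi'^*)$ is known by \cite{D1} as the dimension of a space of homomorphisms. The second formula is a combinatorial form of that result. The number $\chi$ is the Durfee rank of a skew diagram, whose role in the singularities of $R$-matrices appears in \cite{NT}.
\end{rem}

\subsection{Products of ladder representations}

\begin{thm}\label{main}
Let $\pi=\pi_1\times\dots\times\pi_r$ be an irreducible product of ladders. Then
\[p(\pi)=\frac12\sum_i\bigl(\chi(\pi_i\wedge\pi_i)+u(\pi_i\wedge\pi_i)\bigr)+\sum_{i<j}\chi(\pi_i\wedge\pi_j).\]
Moreover
\begin{equation}\label{intrinsic}
2p(\pi)=\Lambda(\pi,\pi^*)-A(\pi)+\tfrac12u\bigl(\cos(\pi\times\pi^*)\bigr).
\end{equation}
\end{thm}
\begin{proof}
Proposition \ref{fact} gives
\begin{equation}\label{upper}
p(\pi)\leq\sum_ip(\pi_i)+\sum_{i<j}\Lambda(\pi_i,\pi_j^*).
\end{equation}
By (\ref{add}) we have $\Lambda(\pi,\pi^*)=\sum_{i,j}\Lambda(\pi_i,\pi_j^*)$, so (\ref{upper}) is equivalent to $T(\pi)\leq\sum_iT(\pi_i)$. Put $\sigma=\cos(\pi\times\pi^*)$. Proposition \ref{lower} and Theorem \ref{ladder} now give
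\begin{equation}\label{sandwich}
\tfrac12u(\sigma)\leq T(\pi)\leq\sum_iT(\pi_i)=\sum_i\bigl(u(\pi_i\wedge\pi_i)+A(\pi_i)\bigr).
\end{equation}
It suffices to show that the outer terms agree.

By the definitions of $u$ and $A$, their difference is a sum $\sum\e N$ over the self-dual lines. By (P3), the number $N$ attached to a line only depends on the labels of the segments of the $\pi_i$ on that line.

Fix such a line. Using the same labels, form ladders for $D=F$, taking for $\rho$ first the trivial character of $E^\times$, and then a character extending $\eta$. In both cases their product is irreducible by (P3), so (\ref{sandwich}) applies to it. These two lines are self-dual and have opposite signs, by the criterion recalled for (D2). Hence $N\geq0$ and $-N\geq0$.

So (\ref{sandwich}) consists of equalities. The first is (\ref{intrinsic}). The second is equality in (\ref{upper}), and Theorem \ref{ladder} evaluates its terms.
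\end{proof}

Generic representations are irreducible products of essentially square-integrable ones. Irreducible unitary representations are irreducible products of twists of Speh representations (see \cite{LM1}). So the theorem applies to both classes and to all their twists.

\section{Distinguished ladders and Asai $L$-factors}

\subsection{The support of the leading term}

A self-dual ladder has at most one self-dual component.

\begin{thm}\label{support}
Let $\pi$ be a ladder on a line of sign $\e$.
\begin{enumerate}
\item $\pi$ is distinguished if and only if it is self-dual and the number $t$ of segments of its self-dual component, if it has one, satisfies $(-1)^{t-1}=\e$.
\item $\pi$ has a largest distinguished upper part. If $k$ is its degree, then $K_\pi$ has support $\overline{O_k}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Corollary \ref{crit}(2) we may assume that $\pi$ is self-dual. Suppose first that $\pi=\La(\sum_{h=1}^t[a_h,b_h])$ is proper, so that $a_h=-b_{t+1-h}$. In the proof of Lemma \ref{wedge} with $\pi'=\pi$, the block $\pi$ has $m=t+1$, and all other blocks have $m\geq t+2$. So the largest self-dual upper part other than $\pi$ is
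\[\pi^-=\La\Bigl([b_1+1,b_1]+\sum_{h=2}^t[a_{h-1},b_h]\Bigr).\]
By Corollary \ref{crit}, $\pi$ is distinguished if and only if $p(\pi^-)<p(\pi)$.

The set of beginnings of $\pi^-$ is that of $\pi$ with $a_t$ replaced by $b_1+1$. Hence $\chi(\pi^-)=\chi(\pi)-1$. As $a_t\leq0$ and $b_1+1\geq1$, the second count in (\ref{uladder}) is the same for both. The first count is $1$ for $\pi$ and $0$ for $\pi^-$ if $t$ is odd, and the reverse if $t$ is even. Thus Theorem \ref{ladder} gives
\[p(\pi)-p(\pi^-)=\tfrac12\bigl(1+(-1)^{t-1}\e\bigr),\]
which settles the proper case.

In general $\pi=X\times\pi_0\times X^*$, where $\pi_0$ is the self-dual component or has degree $0$. If $\pi_0$ is distinguished, the leading term of the family in Lemma \ref{cell} is a nonzero invariant form on $\pi$. If it is not, then $p(\pi_0^-)=p(\pi_0)$. Since $\chi$ and $u$ are additive over components, the upper part $X\times\pi_0^-\times X^*$ has the same $p$ as $\pi$. So $\pi$ is not distinguished.

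(2) Let $\sigma$ be the distinguished upper part given by Corollary \ref{crit}(1), and let $\sigma'$ be any distinguished upper part. By Lemma \ref{wedge}, the maximal ones among the components of $\sigma$ and $\sigma'$ form a self-dual upper part $\sigma''$ containing both. It is distinguished by (1). As $p(\sigma)\leq p(\sigma'')\leq p(\pi)=p(\sigma)$, Corollary \ref{crit}(3) forces $\sigma''=\sigma$. So $\sigma$ is the largest distinguished upper part, and the support is given by Corollary \ref{crit}(1).
\end{proof}

\begin{rem}
A self-dual proper ladder with segments $\D_1,\dots,\D_{2r}$ is thus distinguished if and only if $\La(\D_r\cup\D_{r+1})$ is not. For odd index this means that $\La(\D_r\cup\D_{r+1})$ is $\eta$-distinguished, which is \cite[Theorem 10.3]{M2}.
\end{rem}

\subsection{The split case}

Let $D=F$, and extend $\eta$ to $E^\times$. If $\pi$ has standard module $\delta_1\times\dots\times\delta_r$, its Asai $L$-factors are
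\[L^\pm(s,\pi)=\prod_iL^\pm(s,\delta_i)\prod_{i<j}L(s,\delta_i,\delta_j^\theta).\]
We recall from \cite[Section 6]{M2} that $L^+(s,\St_k(\rho))=\prod_{i=0}^{k-1}L^+(s+i,\eta^{k-1-i}\rho)$. For cuspidal $\rho$, the factor $L^+(s,\rho)$ has a pole at $0$ exactly when $\rho$ is distinguished, and this pole is simple. So $\pol L^+(s,\delta)$ is $1$ if $\delta$ has a distinguished upper part of positive degree, and $0$ otherwise. Similarly, by \cite[Section 8]{JPSS}, $\pol L(s,\delta,\delta'^\theta)$ is $1$ if $\delta\wedge\delta'$ has positive degree, and $0$ otherwise. By Theorem \ref{ladder} these two numbers are $p(\delta)$ and $\Lambda(\delta,\delta'^*)$.

\begin{prop}\label{asai}
For every irreducible representation $\pi$ of $\GL(n,E)$,
\[\pol\frac{L^+(2s,\pi)}{L^-(2s+1,\pi)}\leq p(\pi)\leq\pol L^+(2s,\pi).\]
If $\pi$ is generic, then $J_\pi(s)/L^+(2s,\pi)$ is entire and is a nonzero linear form for every $s$. In that case $L^+(2s,\pi)^{-1}$ is also the least common denominator of the integrals $Z(s,c,\Phi)$.
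\end{prop}
\begin{proof}
By (\ref{adj}), $p(\pi)$ is at most the order for the standard module, so the upper bound follows from Proposition \ref{fact}. For generic $\pi$, Theorem \ref{main} gives equality for every twist $\pi[s_0]$. With Proposition \ref{local}(1) this proves the last two assertions.

Put $e_i=e(\delta_i)$. Proposition \ref{standard} gives
\[p(\pi)\geq\frac12\sum_i\bigl(u(\delta_i)-A(\delta_i)\bigr)+\frac12\sum_{i,j}\bigl(\sgn(e_i+e_j)-1\bigr)B(\delta_i,\delta_j^*).\]
We compare this with the quotient of $L$-factors term by term, using that tempered $L$-factors have no pole for $\mathrm{Re}(s)>0$.

A pair $i<j$ contributes $0$, $-B(\delta_i,\delta_j^*)$ or $-2B(\delta_i,\delta_j^*)$, according as $e_i+e_j$ is positive, zero or negative. In each case this is the order of the pole of $L(2s,\delta_i,\delta_j^\theta)/L(2s+1,\delta_i,\delta_j^\theta)$. The last case uses (\ref{MM}) and the formula of \cite{Sh} for the Plancherel measure.

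An index $i$ contributes $p(\delta_i)$ if $e_i\geq0$, and $-A(\delta_i)-B(\delta_i,\delta_i^*)$ if $e_i<0$. The latter is the order of the pole of the factor in Proposition \ref{FE} for $\delta_i^*$. By \cite[Theorem 9.2]{M2} that factor is $\gamma^-(2s,\delta_i^*)^{-1}\gamma^+(-2s,\delta_i^\theta)^{-1}$ up to a constant. In both cases we find the order of the pole of $L^+(2s,\delta_i)/L^-(2s+1,\delta_i)$.
\end{proof}

\begin{rem}
Let $\pi$ be the Speh representation with $k$ segments built on $\St_a(\rho)$. The self-dual upper parts of $\pi[s]$ of positive degree are the self-dual ones among the Speh representations with $k-j$ segments built on $\St_{a-i}(\rho[s+\frac{i-j}2])$. They form a chain. By the proof of Theorem \ref{support}, $p(\pi[s])$ counts the distinguished ones, which are those where $\rho[s+\frac{i-j}2]$ is $\eta^{a-1-i}$-distinguished. So $J_\pi(s)$ has the same poles, with the same orders, as
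\[\prod_{i=0}^{a-1}\prod_{j=0}^{k-1}L^+(2s+i-j,\eta^{a-1-i}\rho).\]
\end{rem}

\begin{rem}\label{open}
For any $D$, formula (\ref{intrinsic}) makes sense for every $\square$-irreducible $\pi$. Besides Theorem \ref{main}, it holds when $\pi$ is self-dual, by Corollary \ref{selfdual}. The proof of Proposition \ref{lower} gives the inequality $\geq$ whenever the conclusion of Lemma \ref{hom} holds for $\tau=\pi^*$. We have not proved that conclusion, nor the opposite inequality, for a general $\square$-irreducible $\pi$.
\end{rem}

\end{document}
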